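\documentclass[12pt]{amsart}
\usepackage{amssymb,bm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\bS}{\mathbb S}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\QM}{QM}

\title[Universality for partial convexity]{Universality and undecidability for\\ noncommutative partial convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

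\begin{document}

\begin{abstract}
A $y^2$-spectrahedron is the set of self-adjoint matrix tuples, of all sizes, that satisfy an inequality $I+\sum A_jx_j+By+Cy^2\succeq0$. These sets are the basic examples in noncommutative partial convexity, and they differ from free spectrahedra by a single term. This article shows that the extra term makes them universal. Every compact matrix convex set is a face of the polar dual of a bounded, strictly star-shaped $y^2$-spectrahedron, with $C$ as small as desired. The coefficients can be taken in $\Q(i)$ exactly when the set is effectively closed.

The same construction shows that no algorithm decides whether the two-variable inequality $I+Ax+By+Cy^2\succeq0$ implies $x\preceq1$. Hence inclusion and equality of $y^2$-spectrahedra are undecidable, and these sets admit no Positivstellensatz with finitely checkable certificates. Their matrix convex hulls need not be semialgebraic. Analogous results hold for bilinear matrix inequalities.
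\end{abstract}

\maketitle

\section{Introduction}

Convexity is unusually rigid when the unknowns are matrices of unspecified size. The solution sets of linear matrix inequalities (LMIs), known as free spectrahedra, have a complete and finite duality theory. Inclusion between two of them is decided by a semidefinite program \cite{HKM13}. A polynomial that is positive semidefinite on one of them has a weighted sum of squares certificate of controlled degree \cite{HKM12}. The polar dual of one is a projection of another \cite{HKM17}.

Inequalities from systems engineering are often convex in only some of their variables. The theory of $\Gamma$-convexity was introduced by Jury, Klep, Mancuso, McCullough and Pascoe \cite{JKMMP} to treat them. In its simplest instance, the role of an LMI is played by
\begin{equation}\label{e:pencil}
L(x,y)=I+\sum_j A_jx_j+By+Cy^2\succeq0 ,
\end{equation}
whose solution set is convex in $x$ for each fixed value of the single variable $y$. Klep, McCullough and \v Strekelj \cite{KMS} extended Webster--Winkler duality, the Krein--Milman theorem and Lasserre--Parrilo lifts to $\Gamma$-convex sets. They also showed that the lifts become exact after finitely many steps when a Positivstellensatz with degree bounds is available.

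It is natural to ask how much of the finite theory of LMIs survives for \eqref{e:pencil}. One might expect a good deal, since the nonlinearity is confined to the commutative algebra generated by $y$. We show instead that the linear consequences of \eqref{e:pencil} can be as complicated as computability allows.

Subsections \ref{ss:free} and \ref{ss:y2} fix terminology. The results are stated in Subsection \ref{ss:main}.

\subsection{Free polynomials and matrix convex sets}\label{ss:free}
Write $M_n$ for the complex $n\times n$ matrices, $\bS_n$ for the self-adjoint ones, and $\bS^d=(\bS_n^d)_n$. All variables are symmetric and freely noncommuting. Matrix-valued polynomials are evaluated using the tensor product. An object is called \textbf{rational} if all of its coefficients lie in $\Q(i)$.

A graded set $\bm K=(K_n)_n\subseteq\bS^d$ is \textbf{matrix convex} if it is closed under direct sums and under $c\mapsto V^*cV$ for isometries $V$. It is \textbf{compact} if each $K_n$ is closed and $\bm K$ is uniformly bounded. We allow $\bm K$ to be empty and $d$ to be $0$. For $c=(c_1,\dots,c_d)\in\bS_n^d$ we always put $c_0=I_n$. A linear pencil $\Lambda$ with self-adjoint coefficients $\Lambda_0,\dots,\Lambda_d$ thus has the value $\Lambda(c)=\sum_{j=0}^d\Lambda_j\otimes c_j$.

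\begin{theorem}[Effros--Winkler \cite{EW}]\label{t:EW}
Let $\bm K$ be a closed matrix convex set containing $0$ and let $c\notin\bm K$. Then some linear pencil is positive semidefinite on $\bm K$ but not at $c$.
\end{theorem}

A nonempty matrix convex set contains a scalar point, which can be translated to $0$. An open cover of $\bS_n^d\setminus K_n$ has a countable subcover. Hence every closed matrix convex set has the form
\begin{equation}\label{e:list}
\bm K=\{c \mid \Lambda^{(m)}(c)\succeq0\text{ for } m=1,2,\dots\}.
\end{equation}
We call $\bm K$ \textbf{effectively closed} if $(\Lambda^{(m)})_m$ can be chosen to be a computable sequence of rational pencils.

\subsection{Preliminaries on $y^2$-spectrahedra}\label{ss:y2}
Let $x=(x_0,\dots,x_d)$. A polynomial $L$ as in \eqref{e:pencil}, with self-adjoint matrix coefficients, is a monic \textbf{$y^2$-pencil}. The graded set
\[
\cD_L=\{(X,Y)\in\bS^{d+2}\mid L(X,Y)\succeq0\}
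\]
is a \textbf{$y^2$-spectrahedron}. It is a $\Gamma$-spectrahedron in the sense of \cite{JKMMP,KMS}, for $\Gamma=(x,y,y^2)$. The pencils we construct belong to a particularly well behaved class.

\begin{definition}
A monic $y^2$-pencil $L$ is \textbf{regular} if $\|C\|<1$ and $L$ has the polynomials $1\pm y$ and $1\pm x_j/2$, $0\le j\le d$, as direct summands. \qed
\end{definition}

If $L$ is regular, then $\cD_L$ is bounded. It is also \textbf{strictly star-shaped}: for $(X,Y)\in\cD_L$ and $0\le\theta<1$,
\begin{equation}\label{e:star}
L(\theta X,\theta Y)=\theta L(X,Y)+(1-\theta)(I-\theta\,C\otimes Y^2)\succ0 .
\end{equation}
In particular, rational points are dense in each level of $\cD_L$.

The \textbf{polar dual} of $\cD_L$ consists of the coefficient tuples of the monic linear pencils that are positive semidefinite on $\cD_L$. We study its section $\bm F(L)=(F_n(L))_n$, where
\begin{equation}\label{e:F}
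F_n(L)=\Big\{c\in\bS_n^d\ \Big|\ I_n\otimes(I-X_0)-\sum_{j=1}^dc_j\otimes X_j\succeq0\text{ for all }(X,Y)\in\cD_L\Big\}.
\end{equation}
This set is closed and matrix convex. It is bounded because $0$ is an interior point of $\cD_L$.

\subsection{Main results and guide to the paper}\label{ss:main}

\subsubsection{Universality}
The first theorem determines which sets occur in \eqref{e:F}.

\begin{theorem}[\textbf{Universality of $y^2$-spectrahedra}]\label{t:univ}
Let $\bm K\subseteq\bS^d$ be a compact matrix convex set and let $\varepsilon>0$.
\begin{enumerate}[\rm(a)]
\item There is a regular $y^2$-pencil $L$ in $x_0,\dots,x_d,y$ such that $\|C\|<\varepsilon$, the points $(1,0,\dots,0,\pm1)$ lie in $\cD_L$, and
\[
\bm F(L)=\bm K .
\]
\item The pencil $L$ can be chosen rational if and only if $\bm K$ is effectively closed.
\end{enumerate}
\end{theorem}

\begin{remark}\label{r:face}
Suppose $I_n-ax_0-\sum_{j\ge1}c_jx_j-by$ is positive semidefinite on $\cD_L$. The two points in (a) give $I_n-a\succeq\pm b$. So $\tr a\le n$, and equality forces $a=I_n$ and $b=0$. Thus $K_n$ is an exposed face of the $n$-th level of the polar dual.

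The proof also shows that $\bm F(L)$ does not change if $X$ and $Y$ in \eqref{e:F} are allowed to be bounded operators. \qed
\end{remark}

\subsubsection{Undecidability}
The construction is effective, and the case $d=0$ yields the following.

\begin{theorem}[\textbf{Undecidability in two variables}]\label{t:undec}
There is an integer $\ell$ for which the following problem is undecidable, and in fact complete for the co-recursively enumerable sets. Given a regular rational pencil $L=I+Ax+By+Cy^2$ of size $\ell$, decide whether
\begin{equation}\label{e:imp}
L(X,Y)\succeq0\quad\Longrightarrow\quad X\preceq I
\end{equation}
holds for all pairs of self-adjoint matrices $X,Y$.
\end{theorem}

The format is minimal. Without the term $Cy^2$, inclusion is a semidefinite program. Without the variable $x$, it is a question about univariate matrix polynomials.

\subsubsection{Positivstellens\"atze and hulls}
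Section \ref{s:proofs} draws the consequences. No sound, algorithmically checkable notion of certificate can account for all true instances of \eqref{e:imp} (Corollary \ref{c:nocert}). In particular, the $\Gamma$-positivity certificate property of \cite{KMS} fails for some $y^2$-pencils. The matrix convex hull of a $y^2$-spectrahedron need not be semialgebraic at level one (Corollary \ref{c:hull}). Both main theorems have versions for bilinear matrix inequalities (Corollary \ref{c:bmi}).

These results concern sharp inequalities. Polynomials that are strictly positive on the operator solutions of a regular pencil always have sum of squares certificates \cite{HM04}.

\subsubsection{Earlier work and the method of proof}
Alekseev, Netzer and Thom \cite{ANT} found free semialgebraic sets whose convex hulls are not semialgebraic. Undecidability of noncommutative positivity is known from the work of Ji, Natarajan, Vidick, Wright and Yuen \cite{JNVWY} and of Mehta, Slofstra and Zhao \cite{MSZ}. See \cite{Fan,GJL} for recent related results on certificates and semialgebraicity. Those constructions impose relations, such as group relations or commutation between two families of variables. The sets considered here satisfy no relations. They are closures of star-shaped open sets, and they are convex in all variables but one.

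The proof has three parts. Section \ref{s:dual} shows that the relevant inequalities are certified by positive semidefinite kernels in two commuting variables. This is a separation argument in the spirit of Agler's decomposition \cite{Ag}. Section \ref{s:systems} compresses any finite system of kernel inequalities so that one variable $x_0$ carries all the auxiliary constraints. Section \ref{s:machine} makes such a system run a machine along the diagonal of a kernel, and uses the off-diagonal entries to test LMIs of unbounded size.

The simulation of machines by piecewise affine maps goes back to Moore \cite{Mo} and to Koiran, Cosnard and Garzon \cite{KCG}. Branching is convexified as in disjunctive programming \cite{Ba}.

\section{Duality: $y^2$-pencils and positive kernels}\label{s:dual}

This section reduces the construction of pencils to the construction of linear equations for positive kernels.

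\subsection{Kernels}
A \textbf{kernel} is a formal power series $Z=\sum_{a,b\ge0}Z_{ab}s^at^b$ with matrix coefficients, in commuting variables $s,t$. We identify it with the infinite block matrix $(Z_{ab})$. Multiplication by $s^kt^l$ moves this matrix $k$ steps down and $l$ steps to the right. Put $Z^*=\sum Z_{ba}^*s^at^b$. The kernel is \textbf{hermitian} if $Z=Z^*$, and \textbf{positive}, written $Z\succeq0$, if all the matrices $(Z_{ab})_{a,b\le m}$ are positive semidefinite. We will often use the fact that
\begin{equation}\label{e:zero}
Z\succeq0\text{ and }Z_{aa}=0\quad\Longrightarrow\quad Z_{ab}=Z_{ba}=0\text{ for all }b.
\end{equation}

Let $h=(h^{\alpha\beta})\in M_\ell(\C[s,t])$, and let $G=(G^{\alpha\beta})$ be an $\ell\times\ell$ matrix of kernels with coefficients in $M_n$. Define
\[
h\bullet G=\sum_{\alpha,\beta}h^{\alpha\beta}G^{\alpha\beta}.
\]
Then $(h\bullet G)^*=h^*\bullet G^*$. If $Q\succeq\lambda I$ is a constant matrix and $G\succeq0$, then
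\begin{equation}\label{e:mass}
Q\bullet G_{aa}\succeq\lambda\sum_\alpha G^{\alpha\alpha}_{aa}.
\end{equation}

\begin{definition}
A tuple $q=(q_0,\dots,q_d)$ of hermitian kernels in $M_\ell(\C[s,t])$ is \textbf{admissible} if $q_0(0,0)\succ0$. In that case $\bm K(q)$ denotes the graded set of those $c\in\bS^d$ for which the equations
\begin{equation}\label{e:kernel}
q_j\bullet G=c_j\qquad(0\le j\le d)
\end{equation}
have a solution $G\succeq0$. The right hand sides are constant power series, and $c_0=I$. Writing $q_j=\sum Q_{j,kl}s^kt^l$, we attach to $q$ the symmetric free polynomial
\[
p_q(x,y)=\sum_{j,k,l}Q_{j,kl}\,y^kx_jy^l .
\]
\end{definition}

\begin{example}
Let $d=0$ and $q_0=1-st$. Then $p_q=x-yxy$, and \eqref{e:kernel} is solved by $G=\sum_a(st)^a$. This kernel encodes the familiar proof that the Stein inequality $X-YXY\succeq0$ implies $X\succeq0$ when $\|Y\|<1$, namely $X=\sum_aY^a(X-YXY)Y^a$. \qed
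\end{example}

\subsection{Duality}

\begin{proposition}\label{p:dual}
Let $q$ be admissible. There is a $\delta_0>0$, computable from $q$ when $q$ is rational, with the following properties.
\begin{enumerate}[\rm(a)]
\item If $c\in\bm K(q)$, then $\sum_{j=0}^dc_j\otimes X_j\succeq0$ for all bounded self-adjoint operators $X_0,\dots,X_d,Y$ with $p_q(X,Y)\succeq0$ and $\|Y\|\le\delta_0$.
\item If $c\notin\bm K(q)$ and $\delta>0$, then there are self-adjoint matrices $X_0,\dots,X_d,Y$ with $p_q(X,Y)\succ0$, $\|Y\|\le\delta$ and $\sum_{j=0}^dc_j\otimes X_j\not\succeq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with a growth estimate. Suppose $G\succeq0$ and $q_0\bullet G=I_n$. Put
\[
\gamma_a=\tr G_{aa},\qquad \mu_a=\max(n,\gamma_0,\dots,\gamma_{a-1}).
\]
Positivity gives $|\tr G^{\alpha\beta}_{ab}|\le\sqrt{\gamma_a\gamma_b}$. Take the trace of the $(a,a)$ coefficient of $q_0\bullet G=I_n$. Every term other than $Q_{0,00}\bullet G_{aa}$ involves an index smaller than $a$. By \eqref{e:mass},
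\[
\gamma_a\le\kappa\,(\mu_a+\sqrt{\mu_a\gamma_a})
\]
for a constant $\kappa\ge1$ depending only on $q_0$. Hence $\gamma_a\le R^2\mu_a$ with $R=2\kappa$, and by induction
\begin{equation}\label{e:growth}
\|G_{ab}\|\le\sqrt{\gamma_a\gamma_b}\le nR^{a+b+2}.
\end{equation}
Put $\delta_0=1/(2R)$.

(a) Let $G$ solve \eqref{e:kernel} and write $p_q(X,Y)=(W^{\alpha\beta})$. The matrices $(G^{\alpha\beta}_{ab})$ and $(Y^aW^{\alpha\beta}Y^b)$, indexed by the pairs $(\alpha,a)$ and $(\beta,b)$ with $a,b\le m$, are positive semidefinite. Compressing their tensor product gives
\[
\sum_{a,b\le m}\sum_{\alpha,\beta}G^{\alpha\beta}_{ab}\otimes Y^aW^{\alpha\beta}Y^b\succeq0 .
\]
By \eqref{e:growth} the series converges absolutely as $m\to\infty$. Its sum is
\[
\sum_j\sum_{a,b}(q_j\bullet G)_{ab}\otimes Y^aX_jY^b=\sum_jc_j\otimes X_j .
\]

(b) Let $c$ have size $n$. The coefficients of $q_j\bullet G$ with $a,b\le m$ depend only on $(G_{ab})_{a,b\le m}$. The truncated equations can be written $\mathcal M(G)=\tilde c$. Here
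\[
\mathcal M(G)_j=\sum_{k,l}\sum_{\alpha,\beta}Q_{j,kl}^{\alpha\beta}\,S^kG^{\alpha\beta}S^{*l},
\]
$S$ is the nilpotent forward shift on $\C^{m+1}$ tensored with $I_n$, and $\tilde c_j=c_j\oplus0$. The estimate \eqref{e:growth} holds for positive semidefinite solutions of the truncated equations. If such solutions existed for every $m$, a subsequence would converge entrywise to a solution of \eqref{e:kernel}. So we may fix an $m$ for which there is none.

The argument for \eqref{e:growth}, with $0$ in place of $n$, shows that $G\succeq0$ and $\mathcal M(G)=0$ force $G=0$. Therefore the compact convex set
\[
\{\mathcal M(G)\mid G\succeq0,\ \tr G=1\}
\]
does not meet the closed ray spanned by $\tilde c$. Some linear functional is strictly positive on this set and nonpositive at $\tilde c$. Since $\tilde c\ne0$, a small perturbation makes it negative at $\tilde c$ as well. Write it as $(Z_j)\mapsto\sum_j\tr(Z_j\Xi_j^{\mathsf T})$, with $\Xi_j$ self-adjoint. The two properties become
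\begin{equation}\label{e:sep}
\sum_{j,k,l}Q_{j,kl}\otimes S^{*k}\Xi_jS^l\succ0,
\qquad
\sum_j\tr\big(c_j(\Xi_j)_{00}^{\mathsf T}\big)<0 .
\end{equation}
The second expression is the value of the quadratic form $\sum c_j\otimes\Xi_j$ at the vector $\sum_ie_i\otimes e_0\otimes e_i$. Thus $\sum c_j\otimes\Xi_j\not\succeq0$.

For small $\eta>0$, the first inequality in \eqref{e:sep} persists when $S$ is replaced by
\[
S_\eta=S+\eta\diag(0,1,\dots,m)\otimes I_n .
\]
A triangular matrix with distinct diagonal entries is diagonalizable. Hence $S_\eta=V^{-1}YV$, where $Y=\eta\diag(0,1,\dots,m)\otimes I_n$. Put $X_j=(V^{-1})^*\Xi_jV^{-1}$. Then
\[
V^*Y^kX_jY^lV=S_\eta^{*k}\Xi_jS_\eta^l .
\]
By congruence, $p_q(X,Y)\succ0$ and $\sum c_j\otimes X_j\not\succeq0$. Finally, take $\eta$ so small that $\eta m\le\delta$.
\end{proof}

\subsection{Construction of the pencil}

\begin{proposition}\label{p:pencil}
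Let $q$ be admissible and let $\varepsilon>0$. There is a regular $y^2$-pencil $L$ with $\|C\|<\varepsilon$, $(1,0,\dots,0,\pm1)\in\cD_L$ and $\bm F(L)=\bm K(q)$. The same equality holds if operators are allowed in \eqref{e:F}.

The size of $L$ is bounded in terms of $d$ and the size and degree of $q$. If $q$ and $\varepsilon$ are rational, then a rational $L$ can be computed from them.
\end{proposition}

\begin{proof}
Let $g\ge1$ bound the degrees of the $q_j$, and form the self-adjoint block matrices $\widehat Q_j=(Q_{j,kl})_{k,l=0}^g$. Let $\Delta(y)$ be the matrix polynomial of degree one given by
\[
\Delta(y)(v_0,\dots,v_g)=(v_1-yv_0,\ \dots,\ v_g-yv_{g-1}),
\]
and put
\begin{equation}\label{e:L0}
L_0(x,y)=\sum_{j=0}^d\widehat Q_jx_j+\Delta(y)^*\Delta(y).
\end{equation}
The null space of $\Delta(Y)$ consists of the vectors $(v,Yv,\dots,Y^gv)$. At such a vector the quadratic form of $L_0(X,Y)$ equals $\langle p_q(X,Y)v,v\rangle$. Hence
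\begin{equation}\label{e:fwd}
L_0(X,Y)\succeq0\ \Longrightarrow\ p_q(X,Y)\succeq0 .
\end{equation}
Finsler's lemma says that if a self-adjoint matrix $H$ is positive definite on the null space of a matrix $N\succeq0$, then $\theta H+N\succ0$ for all small $\theta>0$. So, for matrices,
\begin{equation}\label{e:bwd}
p_q(X,Y)\succ0\ \Longrightarrow\ L_0(\theta X,Y)\succ0\text{ for all small }\theta>0 .
\end{equation}

Since $p_q(1,0,\dots,0)=q_0(0,0)\succ0$, there is a rational $\theta>0$ for which
\[
L_1(x,y)=L_0\big(\theta(1-x_0),-\theta x_1,\dots,-\theta x_d,\ y\big)
\]
has a positive definite constant term $A$. Write $A=R^*R$ with $R$ injective. If $A$ is rational, then $R$ can be taken rational with twice as many rows as columns. To see this, diagonalize $A$ by a congruence and write each diagonal entry as a sum of four rational squares.

Put $V=A^{-1}R^*$. Then $P=V^*AV$ is the orthogonal projection onto the range of $R$, and $V$ is surjective with the same null space as $P$. So $L_2=V^*L_1V+I-P$ is monic, and it is positive semidefinite exactly where $L_1$ is. Define
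\[
L(x,y)=L_2(x,\delta y)\oplus\bigoplus_\pm(1\pm y)\oplus\bigoplus_{j,\pm}(1\pm x_j/2),
\]
where the rational number $\delta\in(0,\delta_0]$ is so small that $\|C\|<\min(1,\varepsilon)$. This pencil is regular. The points $(1,0,\dots,0,\pm1)$ lie in $\cD_L$ because $L_0(0,y)=\Delta(y)^*\Delta(y)$.

Suppose $c\in\bm K(q)$ and $L(X,Y)\succeq0$. By \eqref{e:fwd},
\[
p_q(I-X_0,-X_1,\dots,-X_d,\delta Y)\succeq0,
\]
and Proposition \ref{p:dual}(a) gives the inequality in \eqref{e:F}.

Suppose $c\notin\bm K(q)$, and take $(X,Y)$ from Proposition \ref{p:dual}(b). By \eqref{e:bwd}, the point
\[
(I-\eta X_0,-\eta X_1,\dots,-\eta X_d,\ Y/\delta)
\]
lies in $\cD_L$ for small $\eta>0$. It violates the inequality in \eqref{e:F}.
\end{proof}

\section{Systems of kernel inequalities}\label{s:systems}

Each equation in \eqref{e:kernel} costs one variable $x_j$. We now show that further equations, and then arbitrary linear inequalities between kernels, can be added without new variables.

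\subsection{Merging equations}

\begin{lemma}\label{l:merge}
Let $q$ be admissible of size $\ell$, and let $h_1,\dots,h_J\in M_\ell(\C[s,t])$ be hermitian. Put $N=4J+1$ and
\begin{align*}
q_0'&=q_0(s^N,t^N)+\sum_{i=1}^J\big((st)^{2J+i}-(st)^{3J+i}\big)\,h_i(s^N,t^N),\\
q_j'&=q_j(s^N,t^N)\qquad(1\le j\le d).
\end{align*}
Then $q'$ is admissible. Moreover, $c\in\bm K(q')$ if and only if \eqref{e:kernel} has a solution $G\succeq0$ with $h_i\bullet G=0$ for all $i$.
\end{lemma}

\begin{proof}
Admissibility is clear. The exponents $0,2J+1,\dots,4J$ are distinct modulo $N$. So a kernel of the form $G(s^N,t^N)$ solves the equations for $q'$ exactly when $G$ solves \eqref{e:kernel} and all $h_i\bullet G$ vanish. It remains to show that every $G'\succeq0$ with $q_0'\bullet G'=I$ has this form.

Put $G_{ab}=G'_{Na,Nb}$ and $Q=q_0(0,0)\succ0$. Call an index \emph{stray} if it is not a multiple of $N$. By \eqref{e:zero} it suffices to prove that $G'_{aa}=0$ for all stray $a$. Assume inductively that this holds for stray $a<Nm$, so that the corresponding rows and columns vanish.

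Let $a=Nm+r$ with $0<r<N$, and consider the $(a,a)$ coefficient of $q_0'\bullet G'$, which is zero. The summand $q_0(s^N,t^N)$ contributes only $Q\bullet G'_{aa}$, because its other terms involve a stray index below $Nm$. The summand with the factor $(st)^o$, where $2J<o\le4J$, involves only indices of the form $N(m-k)+r-o$ with $k\ge0$.

If $r\le2J$, these indices are stray and smaller than $Nm$. Thus $Q\bullet G'_{aa}=0$, and $G'_{aa}=0$ by \eqref{e:mass}.

If $r>2J$ and $o\ne r$, these indices are stray and smaller than $Nm+2J$. Their rows vanish by the previous case and the inductive hypothesis. Only $o=r$ is left. For $r=2J+i$ and $r=3J+i$ we obtain, respectively,
\[
Q\bullet G'_{aa}=-(h_i\bullet G)_{mm}
\qquad\text{and}\qquad
Q\bullet G'_{aa}=(h_i\bullet G)_{mm}.
\]
Both left hand sides are positive semidefinite, so both are zero. Again $G'_{aa}=0$, which completes the induction.
\end{proof}

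\subsection{Kernel systems}

\begin{definition}\label{d:system}
A \textbf{kernel system} is a finite list of conditions $\Psi=0$ or $\Psi\succeq0$ on unknown kernels $Z_1,\dots,Z_e$. Each $\Psi$ is a matrix whose entries are fixed $\C[s,t]$-linear combinations of $c_0,\dots,c_d$, the $Z_i$ and the $Z_i^*$. For an input $c\in\bS_n^d$, the unknowns have coefficients in $M_n$.

The system \textbf{defines} the graded set $\bm K$, with bound $\beta\ge1$, if
\begin{enumerate}[(a)]
\item it has no solution for $c\notin\bm K$;
\item for each $c\in\bm K$ it has a solution with $\|(Z_i)_{ab}\|\le\beta^{1+a+b}$ for all $i,a,b$. \qed
\end{enumerate}
\end{definition}

\begin{proposition}\label{p:system}
If a kernel system defines $\bm K$, then $\bm K=\bm K(q)$ for an admissible $q$. The size and degree of $q$ are bounded in terms of $d$, the number of unknowns, and the number, sizes and degrees of the conditions. For a rational system with a rational bound, a rational $q$ can be computed from these data.
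\end{proposition}

\begin{proof}
A hermitian kernel with $\|Z_{ab}\|\le\beta^{1+a+b}$ satisfies
\begin{equation}\label{e:dom}
\pm Z\preceq\frac{2\beta}{1-2\beta^2st}\,I .
\end{equation}
Indeed, the Cauchy--Schwarz inequality gives
\[
\Big|\sum_{a,b}\langle Z_{ab}v_b,v_a\rangle\Big|
\le\beta\Big(\sum_a\beta^a\|v_a\|\Big)^2
\le2\beta\sum_a(2\beta^2)^a\|v_a\|^2 .
\]

Rewrite the system in three steps.
\begin{enumerate}[(1)]
\item Replace each $c_j$, $0\le j\le d$, by a new unknown, and add an equation saying that this unknown equals $c_j$.
\item Write each unknown as $Z'-Z''+iZ'''-iZ''''$, with four positive kernels.
\item Replace each condition $\Psi\succeq0$ by $\Psi=\Sigma$, where $\Sigma$ is a new positive matrix of kernels.
\end{enumerate}
Solvability is unaffected. By \eqref{e:dom}, property (b) of Definition \ref{d:system} still holds, with a larger computable bound.

Regard the positive unknowns as diagonal blocks of a single $G\succeq0$, and give $G$ one additional $1\times1$ diagonal block. Each scalar entry of each condition now reads $h\bullet G=0$ or $h\bullet G=c_j$. Splitting $h$ into hermitian and skew-hermitian parts, we obtain equations
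\[
h_i\bullet G=0,\qquad h_0\bullet G=I,\qquad q_j\bullet G=c_j\quad(1\le j\le d),
\]
in which all $h_i$ and $q_j$ are hermitian. Add the equation
\[
q_0\bullet G=I,\qquad q_0=\kappa^{-1}(1-\lambda st)I_\ell .
\]
It says that $\sum_\alpha G^{\alpha\alpha}=\kappa(1-\lambda st)^{-1}I$.

Let $c\in\bm K$ and take $G$ block diagonal. By \eqref{e:dom}, for $\kappa$ and $\lambda$ large enough and independent of $c$, the new equation is satisfied by a positive choice of the additional block. Hence the enlarged system is solvable exactly for $c\in\bm K$. Replace $h_0\bullet G=I$ by $(h_0-q_0)\bullet G=0$ and apply Lemma \ref{l:merge}.
\end{proof}

\section{A kernel system for every matrix convex set}\label{s:machine}

\begin{theorem}\label{t:system}
Every compact matrix convex set $\bm K\subseteq\bS^d$ is defined by a kernel system. If $\bm K$ is effectively closed, then the system can be chosen rational.
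\end{theorem}

The proof takes up this section. The index $a$ along the diagonal of a kernel plays the role of time. A machine spells out, one after another, the inequalities that define $\bm K$. The entries of each inequality are accumulated on the diagonal. A Hankel condition then carries them to their places in a large matrix, whose norm is tested.

Fix an integer $\rho\ge1$ with $\|c_j\|\le\rho$ for all $c\in\bm K$ and all $j$.

\subsection{Step 1: norm tests}
A \textbf{test} is an expression $\Theta(c)=\sum_{j=0}^d\Theta_j\otimes c_j$. The $\Theta_j$ are square matrices whose entries have dyadic rational real and imaginary parts lying in $(-2,2)$.

\begin{lemma}\label{l:tests}
There is a sequence of tests with
\begin{equation}\label{e:tests}
\bm K=\{c\mid\|\Theta^{(m)}(c)\|\le1\text{ for }m=1,2,\dots\}.
\end{equation}
If $\bm K$ is effectively closed, then the sequence can be chosen computable.
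\end{lemma}

\begin{proof}
Let $\Lambda$ be one of the pencils in \eqref{e:list}. Choose a rational $\eta>0$ with $\eta\rho\sum_j\|\Lambda_j\|\le1/2$, and put $\Lambda'=I-\eta\Lambda$. Then $0\preceq\Lambda'(c)\preceq I$ on $\bm K$. For each $\nu\ge1$ choose dyadic matrices $\Theta_j$ with
\[
\sum_j\|\Theta_j-(1-2^{-\nu})\Lambda'_j\|\le2^{-\nu}/\rho .
\]
They have norm less than $2$, so they form a test, and $\|\Theta(c)\|\le1$ on $\bm K$. If $c$ passes these tests for all $\nu$, then $\Lambda'(c)\preceq I$, that is, $\Lambda(c)\succeq0$. Now list the tests for all pairs $(\Lambda,\nu)$.
\end{proof}

\subsection{Step 2: piecewise affine machines}
Let $\mathcal A$ be a finite alphabet with a distinguished blank letter $\square$.

\begin{definition}
A \textbf{generator} consists of finitely many pairwise disjoint compact boxes
\[
\Pi_r=\prod_{i=1}^p[\alpha_{ri},\beta_{ri}]\subseteq\R^p,
\]
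affine maps $T_r:\R^p\to\R^p$, labels $\sigma_r\in\mathcal A$, and an initial point $u_0$. We require that the orbit
\[
u_a\in\Pi_{r(a)},\qquad u_{a+1}=T_{r(a)}u_a
\]
be defined for all $a\ge0$. The \textbf{output} is the sequence $\sigma_{r(0)}\sigma_{r(1)}\cdots$. \qed
\end{definition}

\begin{lemma}\label{l:gen}
For any nonempty words $w_1,w_2,\dots$ over $\mathcal A$, there is a generator with output
\[
\square^{n_1}w_1\square^{n_2}w_2\cdots,\qquad n_m\ge|w_m| .
\]
If the sequence of words is computable, then the generator can be chosen rational. In that case the boxes, maps and labels depend only on $\mathcal A$, and $u_0$ is computed from a program for the sequence.
\end{lemma}

\begin{proof}
Number the letters $1,\dots,\nu$ and put $b=2\nu+2$. Encode a finite or infinite stack of letters $\sigma_1\sigma_2\cdots$ by
\[
u=\sum_k2\sigma_kb^{-k}\in[0,1].
\]
The empty stack has code $0$. A stack with top letter $\sigma$ has its code in $J_\sigma=[2\sigma/b,(2\sigma+1)/b]$. These intervals are pairwise disjoint and do not contain $0$. Popping $\sigma$ is the map $u\mapsto bu-2\sigma$, and pushing $\sigma$ is its inverse.

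For the first assertion, use the boxes $J_\sigma$ with the popping maps and the labels $\sigma$. Let $u_0$ be the code of the desired output.

For the second, recall that a counter machine is a finite program acting on finitely many nonnegative integers. Its instructions increment a counter, or test a counter for zero and decrement it if it is not. Counter machines compute all computable functions \cite{Mi}. So there is one such machine, equipped with a stack, that does the following when its first counter holds a program for $(w_m)$. For $m=1,2,\dots$ it pushes the letters of $w_m$ in reverse order. It then enters an instruction that pops one letter per step until the stack is empty.

Encode the configuration with instruction number $i$, counters $k_1,\dots,k_e$ and stack code $u$ by
\[
(i,2^{-k_1},\dots,2^{-k_e},u)\in\{i\}\times[0,1]^{e+1}.
\]
A zero test distinguishes $\{1\}$ from $[0,1/2]$ in one coordinate. The popping instruction distinguishes $\{0\}$ and the $J_\sigma$ in the last coordinate. This gives finitely many disjoint rational boxes, and on each of them one step of the machine is a rational affine map. Label a step that pops $\sigma$ by $\sigma$, and all other steps by $\square$. Pushing $w_m$ takes at least $|w_m|$ steps, so $n_m\ge|w_m|$.
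\end{proof}

Fix a generator. For $u\in\R^p$, let $\widehat u$ be the column $(1,u)$, with coordinates numbered $0,\dots,p$. Let $\widehat T_r$ be the matrix with $\widehat T_r\widehat u=\widehat{T_ru}$. For each $r$ introduce an unknown matrix of kernels $U_r=(U_r^{ij})_{i,j=0}^p$, and impose
\begin{equation}\label{e:U}
\begin{gathered}
U_r\succeq0,\qquad \alpha_{ri}U_r^{00}\preceq U_r^{0i}\preceq\beta_{ri}U_r^{00}\quad(1\le i\le p),\\
\sum_rU_r=\widehat u_0\widehat u_0^{\mathsf T}\otimes I+st\sum_r\widehat T_rU_r\widehat T_r^{\mathsf T}.
\end{gathered}
\end{equation}
These conditions have the \textbf{standard solution}
\[
U_r=\sum_{a:\ r(a)=r}(\widehat u_a\widehat u_a^{\mathsf T}\otimes I)\,(st)^a ,
\]
whose coefficients are bounded. Although the conditions are convex, they leave no freedom in the choice of branch.

\begin{lemma}\label{l:rigid}
Every solution of \eqref{e:U} satisfies $(U_r)_{aa}=0$ whenever $r\ne r(a)$.
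\end{lemma}

\begin{proof}
We show along the way, by induction on $a$, that
\[
\sum_r(U_r)_{aa}=\widehat u_a\widehat u_a^{\mathsf T}\otimes I .
\]
For $a=0$ this is the constant term of the equation in \eqref{e:U}. Assume it holds for $a$. The summands are positive semidefinite, so their ranges lie in $\widehat u_a\otimes\C^n$. Thus $(U_r)_{aa}=\widehat u_a\widehat u_a^{\mathsf T}\otimes m_r$, with $m_r\succeq0$ and $\sum m_r=I$.

The inequalities in \eqref{e:U} give $\alpha_{ri}m_r\preceq(u_a)_i\,m_r\preceq\beta_{ri}m_r$. Hence $m_r\ne0$ implies $u_a\in\Pi_r$, that is, $r=r(a)$. So $m_{r(a)}=I$. The $(a+1,a+1)$ coefficient of the equation in \eqref{e:U} now gives the claim for $a+1$.
\end{proof}

\subsection{Step 3: masks}
Call $\cI\subseteq\{0,1,2,\dots\}$ a \textbf{time set} if it consists of the times at which the output letter lies in a given subset $\mathcal B\subseteq\mathcal A$. Put
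\[
P_\cI^\perp=\sum_{r:\ \sigma_r\notin\mathcal B}U_r^{00}.
\]
Given time sets $\cI,\cJ$ and a kernel $\Psi$, the \textbf{mask condition} ``$\Psi\equiv0$ on $\cI\times\cJ$'' stands for
\begin{equation}\label{e:mask}
\Psi=Z_1+Z_2^*,\qquad
\begin{pmatrix}P_\cI^\perp&Z_1\\Z_1^*&W_1\end{pmatrix}\succeq0,\qquad
\begin{pmatrix}P_\cJ^\perp&Z_2\\Z_2^*&W_2\end{pmatrix}\succeq0,
\end{equation}
with four new unknown kernels.

\begin{lemma}\label{l:mask}
\mbox{}
\begin{enumerate}[\rm(a)]
\item Conditions \eqref{e:U} and \eqref{e:mask} imply that $\Psi_{ab}=0$ for all $a\in\cI$ and $b\in\cJ$.
\item Conversely, suppose $\Psi_{ab}=0$ on $\cI\times\cJ$. Suppose also that $\|\Psi_{ab}\|\le\beta$ for all $a,b$, where $\beta\ge1$, and that $\Psi_{ab}=0$ unless $a\le2b$ and $b\le2a$. Then, for the standard solution of \eqref{e:U}, condition \eqref{e:mask} has a solution whose $(a,b)$ coefficients have norm at most $(2a+1)\beta^2$.
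\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{l:rigid}, $(P_\cI^\perp)_{aa}=0$ for $a\in\cI$. Positivity makes the rows of $Z_1$ indexed by $\cI$ vanish. In the same way, the columns of $Z_2^*$ indexed by $\cJ$ vanish.

(b) Now $P_\cI^\perp$ is the coordinate projection onto the complement of $\cI$. In this paragraph, products are products of infinite matrices. Put
\[
Z_1=P_\cI^\perp\Psi,\qquad Z_2=(\Psi-Z_1)^*,\qquad W_k=Z_k^*Z_k .
\]
Column $a$ of $Z_k$ has at most $2a+1$ nonzero entries, so $W_k$ is defined and obeys the stated bound. We have $P_\cI^\perp Z_1=Z_1$ and, by hypothesis, $P_\cJ^\perp Z_2=Z_2$. Hence the two block matrices in \eqref{e:mask} are the Gram matrices of $(P_\cI^\perp\ \ Z_1)$ and $(P_\cJ^\perp\ \ Z_2)$.
\end{proof}

\subsection{Step 4: the system}
We now specify the alphabet. A letter $\sigma$ consists of
\begin{itemize}
\item a subset of the four flags \textsf{inner}, \textsf{row}, \textsf{col}, \textsf{center};
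\item a number $\theta_\sigma\in\{0,1/2\}$;
\item digits $\epsilon_{\sigma0},\dots,\epsilon_{\sigma d}\in\{0,\pm1\}+i\{0,\pm1\}$.
\end{itemize}
The blank has no flags, and all its numbers are $0$.

Let $\Theta$ be a test of size $k$. Binary expansion gives an integer $M\ge1$ and digits $\epsilon_j(\mu,\mu',\nu)$ of the above kind such that
\[
(\Theta_j)_{\mu\mu'}=\sum_{\nu=0}^{M-1}2^{-\nu}\epsilon_j(\mu,\mu',\nu)\qquad(1\le\mu,\mu'\le k).
\]
Define a word $w(\Theta)$ with positions $0,1,\dots,2M3^{2k}$ as follows. Every position except $0$ has the flag \textsf{inner}. The flags \textsf{row}, \textsf{col} and \textsf{center} are placed, respectively, at the positions
\[
a_\mu=2M3^\mu,\qquad b_{\mu'}=2M3^{k+\mu'},\qquad z_{\mu\mu'}=\tfrac12(a_\mu+b_{\mu'}).
\]
For $0\le\nu<M$, the letter at position $z_{\mu\mu'}-\nu$ has the digits $\epsilon_j(\mu,\mu',\nu)$. It has $\theta=1/2$ if $\nu<M-1$, and $\theta=0$ if $\nu=M-1$. The centers are distinct positive multiples of $M$, so these prescriptions do not overlap. At all other positions the numbers are $0$.

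Uniqueness of expansions in base $3$ shows that, for centers $z,z',z''$,
\begin{equation}\label{e:noAP}
z+z'=2z''\quad\Longrightarrow\quad z=z'=z''.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:system}]
Take tests $\Theta^{(m)}$ from Lemma \ref{l:tests} and apply Lemma \ref{l:gen} to the words $w_m=w(\Theta^{(m)})$. Each word occupies an interval of times, which we call a \emph{block}. We identify the positions in a word with the corresponding times. This translation preserves midpoints and \eqref{e:noAP}. Since $n_m\ge|w_m|$, a block starts at a time no smaller than its length.

Write $\cI_\sigma$ for the time set of a letter $\sigma$. Write $\cI_{\rm in}$, $\cI_{\rm row}$, $\cI_{\rm col}$, $\cI_{\rm cen}$ for the time sets of the four flags. The kernel system consists of \eqref{e:U} and the following conditions on further unknowns $D_0,\dots,D_d,E,H,H'$:
\begin{alignat}{2}
(1-st)D_j&=c_j&&\text{for }0\le j\le d,\label{S1}\\
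E-\theta_\sigma stE-\textstyle\sum_j\epsilon_{\sigma j}D_j&\equiv0\qquad&&\text{on }\cI_\sigma\times\cI_\sigma,\text{ for each }\sigma\in\mathcal A,\label{S2}\\
(s-t)H&\equiv0&&\text{on }\cI_{\rm in}\times\cI_{\rm in},\label{S3}\\
H-E&\equiv0&&\text{on }\cI_{\rm cen}\times\cI_{\rm cen},\label{S4}\\
H-H'&\equiv0&&\text{on }\cI_{\rm row}\times\cI_{\rm col},\label{S5}\\
\begin{pmatrix}D_0&H'\\H'^*&D_0\end{pmatrix}&\succeq0 .\label{S6}
\end{alignat}
The system is rational if the generator is. We check the two requirements of Definition \ref{d:system}.

\smallskip
\emph{A solution forces $c\in\bm K$.}
We use Lemma \ref{l:mask}(a) throughout. By \eqref{S1}, $D_j=\sum_ac_j(st)^a$. In particular, $D_0$ is the infinite identity matrix. Let $\sigma$ be the output letter at time $a$. Then \eqref{S2} gives
\begin{equation}\label{e:acc}
E_{aa}=\theta_\sigma E_{a-1,a-1}+\sum_j\epsilon_{\sigma j}c_j ,
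\end{equation}
where $E_{-1,-1}=0$.

Consider the block of a test $\Theta$, and let $z=z_{\mu\mu'}$. Applying \eqref{e:acc} $M$ times gives
\[
E_{zz}=\sum_j(\Theta_j)_{\mu\mu'}c_j=\Theta(c)_{\mu\mu'} .
\]
By \eqref{S3}, $H_{a-1,b}=H_{a,b-1}$ for all inner times $a,b$ of the block. So the corresponding diagonal block of $H$ is constant along antidiagonals. Together with \eqref{S4} and \eqref{S5}, this yields
\[
H'_{a_\mu b_{\mu'}}=H_{a_\mu b_{\mu'}}=H_{zz}=E_{zz}=\Theta(c)_{\mu\mu'} .
\]
Thus $\Theta(c)$ is a submatrix of $H'$, which is a contraction by \eqref{S6}. So $c$ passes every test, and $c\in\bm K$.

\smallskip
\emph{Every $c\in\bm K$ has a solution with the required bound.}
Take the standard solution of \eqref{e:U}, and define $D_j$ by \eqref{S1}. Let $E$ be the diagonal kernel given by \eqref{e:acc}. Its coefficients have norm at most $4(d+1)\rho$. Put $H_{ab}=E_{zz}$ if $a$ and $b$ lie in the same block and $a+b=2z$ for a center $z$ of that block. Put $H_{ab}=0$ otherwise. Let $H'$ agree with $H$ on $\cI_{\rm row}\times\cI_{\rm col}$ and vanish elsewhere.

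The left hand sides of \eqref{S2} and \eqref{S5} vanish on the stated sets by construction. For \eqref{S3}, let $a,b$ be inner times. If they lie in the same block, then $H_{a-1,b}=H_{a,b-1}$ by definition. If they lie in different blocks, then both entries are zero. For \eqref{S4}, we have $H_{zz}=E_{zz}$ at each center $z$, and $H_{zz'}=0$ for distinct centers by \eqref{e:noAP}.

Each of these left hand sides has coefficients bounded in terms of $d$ and $\rho$. Apart from the diagonal, each is supported on the squares $[\tau,\tau+\lambda]^2$, where $\tau$ is the start and $\lambda\le\tau$ is the length of a block. So Lemma \ref{l:mask}(b) supplies the auxiliary unknowns of the mask conditions, with a uniform exponential bound.

Finally, after zero rows and columns are deleted, $H'$ is the direct sum of the contractions $\Theta^{(m)}(c)$. This gives \eqref{S6}.
\end{proof}

\begin{remark}\label{r:uniform}
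The construction applies to any computable sequence of tests for which the set \eqref{e:tests} is bounded by $\rho$. For fixed $d$ and $\rho$, the sequence enters only through the rational vector $u_0$ in \eqref{e:U}. The rest of the system, and its bound, are fixed. \qed
\end{remark}

\section{The main theorems and their consequences}\label{s:proofs}

\subsection{Universality and undecidability}

\begin{proof}[Proof of Theorem \ref{t:univ}]
By Theorem \ref{t:system}, a kernel system defines $\bm K$. By Proposition \ref{p:system}, $\bm K=\bm K(q)$ for an admissible $q$. Proposition \ref{p:pencil} gives the pencil. If $\bm K$ is effectively closed, all three steps can be carried out with rational data.

Conversely, let $L$ be regular and rational. By \eqref{e:star}, it suffices in \eqref{e:F} to use rational points with $L(X,Y)\succ0$. These points can be enumerated, and each imposes a rational LMI on $c$. Hence $\bm F(L)$ is effectively closed.
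\end{proof}

\begin{proof}[Proof of Theorem \ref{t:undec}]
If \eqref{e:imp} fails, then by \eqref{e:star} it fails at a rational point. So the false instances are recursively enumerable.

Given a Turing machine, take $d=0$ and define tests of size one by
\[
\Theta^{(m)}=
\begin{cases}
\frac32\,c_0&\text{if the machine halts within $m$ steps,}\\
c_0&\text{otherwise.}
\end{cases}
\]
The empty tuple passes all these tests exactly when the machine never halts. By Remark \ref{r:uniform} and Propositions \ref{p:system} and \ref{p:pencil}, we can compute a regular rational pencil $L(x_0,y)$ for which $\bm F(L)$ is the set \eqref{e:tests}. Its size is bounded independently of the machine, and padding with an identity block makes the size constant.

For $d=0$, the set $\bm F(L)$ is nonempty exactly when \eqref{e:imp} holds. Thus \eqref{e:imp} holds if and only if the machine never halts.
\end{proof}

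\begin{corollary}
Inclusion and equality of bounded rational $y^2$-spectrahedra in two variables are undecidable. No computable function of $L$ bounds the size of the matrices needed to test \eqref{e:imp}.
\end{corollary}

\begin{proof}
The implication \eqref{e:imp} is equivalent to $\cD_L\subseteq\cD_{L\oplus(1-x)}$, and also to the equality of these sets. For matrices of a given size it is a first order statement about the real field, so it is decidable by Tarski's theorem. A computable bound on the size would therefore decide it in general.
\end{proof}

\subsection{Positivstellens\"atze}
Let $\QM(L)$ denote the set of finite sums $\sum f_i^*f_i+\sum g_i^*Lg_i$, where the $f_i$ are free polynomials and the $g_i$ are columns of free polynomials. The $\Gamma$-positivity certificate property of \cite{KMS} for $L$ requires, among other things, that each scalar $y^2$-pencil that is positive semidefinite on $\cD_L$ belong to $\QM(L)$.

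\begin{corollary}\label{c:nocert}
The regular rational pencils $L(x,y)$ that satisfy \eqref{e:imp} do not form a recursively enumerable set. In particular, there is one for which $1-x\succeq0$ on $\cD_L$ but $1-x\notin\QM(L)$.
\end{corollary}

\begin{proof}
The false instances of \eqref{e:imp} are recursively enumerable, so by Theorem \ref{t:undec} the true ones are not. For a fixed degree, membership of $1-x$ in $\QM(L)$ is a semidefinite feasibility problem with rational data, and hence is decidable. So the pencils with $1-x\in\QM(L)$ form a recursively enumerable set of true instances. This set must omit some true instance.
\end{proof}

The same argument applies to any sound notion of certificate whose existence is semidecidable. Allowing denominators or further rules of inference does not help.

\subsection{Matrix convex hulls}

\begin{corollary}\label{c:hull}
There is a regular rational $y^2$-pencil $L(x_0,x_1,x_2,y)$ such that the first level of the closed matrix convex hull of $\cD_L$ is not semialgebraic. The same holds for the hull of the operator solutions of $L\succeq0$. Consequently, neither hull is a projection of a free spectrahedron, and none of the Lasserre--Parrilo relaxations of \cite{HKM16} is exact for $L$.
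\end{corollary}

\begin{proof}
Apply Theorem \ref{t:univ} to the effectively closed set
\[
\bm K=\Big\{(c_1,c_2)\ \Big|\ \|c_1\|,\|c_2\|\le1,\quad c_2\succeq\tfrac2mc_1-\tfrac1{m^2}I\ \text{ for all }m\ge1\Big\}.
\]
For $0<u<1$, the point $(u,u^2)$ lies on the boundary of $K_1$ exactly when $1/u$ is an integer. So $K_1$ is not semialgebraic.

By \eqref{e:F} and Remark \ref{r:face}, $K_1$ is an affine section of the ordinary polar of the first level of either hull. Polars, affine sections and projections of semialgebraic sets are semialgebraic, and the assertions follow.
\end{proof}

\subsection{Bilinear matrix inequalities}
A monic \textbf{$xy$-pencil} with one variable $y$ has the form
\[
I+\sum_jA_jx_j+By+\sum_j(C_jx_jy+C_j^*yx_j).
\]

\begin{corollary}\label{c:bmi}
Every compact matrix convex set $\bm K\subseteq\bS^d$ equals $\bm F(L)$ for a monic $xy$-pencil $L$ with bounded, strictly star-shaped solution set. Here $L$ may contain further $x$-variables, which do not appear in the inequality of \eqref{e:F}. The pencil can be chosen rational if and only if $\bm K$ is effectively closed.

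It is undecidable whether such a rational pencil, of a fixed size and in a fixed number of variables, implies $x_0\preceq1$.
\end{corollary}

\begin{proof}
Only Proposition \ref{p:pencil} needs to be modified. Let $Z$ be a matrix of new symmetric variables, of the same shape as $\Delta^*$, and put $\widetilde Z=\frac12\Delta(0)^*+Z$. Replace \eqref{e:L0} by
\[
\sum_j\widehat Q_jx_j+\widetilde Z\,\Delta(y)+\Delta(y)^*\widetilde Z^* .
\]
This is an $xy$-pencil when the entries of $Z$ are counted among the $x$-variables. The quadratic form of the last two terms vanishes on the null space of $\Delta(Y)$, so \eqref{e:fwd} still holds. The choice $Z=\frac12(\Delta(Y)-\Delta(0))^*$ has self-adjoint entries of norm at most $\|Y\|/2$ and recovers $L_0(X,Y)$. So \eqref{e:bwd} holds for this $Z$.

Continue as before, adding the summands $1\pm z/2$ for each new variable $z$. For small $\delta$, the bilinear part of the resulting monic pencil has norm less than $1$ on its solution set. The computation in \eqref{e:star} then shows that this set is strictly star-shaped. The proofs of Theorems \ref{t:univ} and \ref{t:undec} now apply.
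\end{proof}

This argument uses several $x$-variables. It does not settle whether inclusion is decidable for $xy$-pencils in just two variables.

\begin{thebibliography}{JNVWY}

\bibitem[Ag]{Ag} J. Agler, \emph{On the representation of certain holomorphic functions defined on a polydisc}, Oper. Theory Adv. Appl. 48 (1990), 47--66.

\bibitem[ANT]{ANT} V. Alekseev, T. Netzer, A. Thom, \emph{Quadratic modules, $C^*$-algebras, and free convexity}, arXiv:1602.01618.

\bibitem[Ba]{Ba} E. Balas, \emph{Disjunctive programming}, Ann. Discrete Math. 5 (1979), 3--51.

\bibitem[EW]{EW} E. G. Effros, S. Winkler, \emph{Matrix convexity: operator analogues of the bipolar and Hahn--Banach theorems}, J. Funct. Anal. 144 (1997), 117--152.

\bibitem[F+]{Fan} M. Fanizza et al., \emph{The NPA hierarchy does not always attain the commuting operator value}, arXiv:2510.04943.

\bibitem[GJL]{GJL} M. Gao, Z. Ji, C. Liu, \emph{Quantum behaviors are not semialgebraic}, arXiv:2609.18865.

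\bibitem[HKM12]{HKM12} J. W. Helton, I. Klep, S. McCullough, \emph{The convex Positivstellensatz in a free algebra}, Adv. Math. 231 (2012), 516--534.

\bibitem[HKM13]{HKM13} J. W. Helton, I. Klep, S. McCullough, \emph{The matricial relaxation of a linear matrix inequality}, Math. Program. 138 (2013), 401--445.

\bibitem[HKM16]{HKM16} J. W. Helton, I. Klep, S. McCullough, \emph{Matrix convex hulls of free semialgebraic sets}, Trans. Amer. Math. Soc. 368 (2016), 3105--3139.

\bibitem[HKM17]{HKM17} J. W. Helton, I. Klep, S. McCullough, \emph{The tracial Hahn--Banach theorem, polar duals, matrix convex sets, and projections of free spectrahedra}, J. Eur. Math. Soc. 19 (2017), 1845--1897.

\bibitem[HM04]{HM04} J. W. Helton, S. McCullough, \emph{A Positivstellensatz for non-commutative polynomials}, Trans. Amer. Math. Soc. 356 (2004), 3721--3737.

\bibitem[JNVWY]{JNVWY} Z. Ji, A. Natarajan, T. Vidick, J. Wright, H. Yuen, \emph{$\mathrm{MIP}^*=\mathrm{RE}$}, arXiv:2001.04383.

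\bibitem[JKMMP]{JKMMP} M. Jury, I. Klep, M. E. Mancuso, S. McCullough, J. E. Pascoe, \emph{Noncommutative partial convexity via $\Gamma$-convexity}, J. Geom. Anal. 31 (2021), 3137--3160.

\bibitem[KM\v S]{KMS} I. Klep, S. McCullough, T. \v Strekelj, \emph{Duality, extreme points and hulls for noncommutative partial convexity}, arXiv preprint, December 2024.

\bibitem[KCG]{KCG} P. Koiran, M. Cosnard, M. Garzon, \emph{Computability with low-dimensional dynamical systems}, Theoret. Comput. Sci. 132 (1994), 113--128.

\bibitem[MSZ]{MSZ} A. Mehta, W. Slofstra, Y. Zhao, \emph{Positivity is undecidable in tensor products of free algebras}, arXiv:2312.05617.

\bibitem[Mi]{Mi} M. Minsky, \emph{Computation: finite and infinite machines}, Prentice-Hall, 1967.

\bibitem[Mo]{Mo} C. Moore, \emph{Unpredictability and undecidability in dynamical systems}, Phys. Rev. Lett. 64 (1990), 2354--2357.

\end{thebibliography}

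\end{document}
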